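\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{S^n_\theta}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The sharp Sobolev inequality on noncommutative spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative spheres $\St$ of Connes and Landi are isospectral to the
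round sphere, but their $L^q$--norms depend on $\theta$. We prove that the
critical Sobolev inequality nevertheless holds on $\St$ with the constant of
Aubin and Talenti, for every $n\ge3$ and every $\theta$. The Weyl factors
which minimize the Yamabe quotient are exactly the classical minimizers
formed from mutually commuting coordinates. We also extend to $\St$ the sharp
logarithmic Sobolev inequalities and hypercontractivity theorems of
Mueller--Weissler and Beckner. These results are not formal consequences of
the commutative ones: the P\'olya--Szeg\H o inequality fails on $\St$, and on
other manifolds a deformation can multiply the logarithmic Sobolev constant
by an arbitrarily large factor. The proofs rest on a one-parameter family of
sharp entropy inequalities attached to the modified Helmholtz equation.
\end{abstract}

\maketitle

\section*{Introduction}

The best constant in the Sobolev inequality on the round sphere, found by
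Aubin \cite{Aub} and Talenti \cite{Tal}, is one of the basic numbers of
conformal geometry. Conformal changes of metric also make sense on
noncommutative spaces, where the Weyl factor becomes a positive invertible
operator (see \cite{CoMo}), and one may ask which sharp inequalities survive
there. Work on this question has concentrated on flat spaces. Sobolev and
logarithmic Sobolev inequalities without optimal constants are known on
noncommutative tori and on quantum Euclidean spaces \cite{XXY,Lee,RST}.
Khalkhali and Sadeghi \cite{KhSa} conjectured that Weissler's sharp
logarithmic inequality on the circle \cite{Wei} extends to the noncommutative
$2$-torus. This was recently proved, for tori of all dimensions, by Yao
\cite{Yao}, who treats them as iterated crossed products by $\Z$. A sharp
noncommutative Hausdorff--Young inequality was obtained by Qiu and Xiong
\cite{QiXi}.

Here we settle the question for the standard curved examples, the spheres
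$\St$ of Connes and Landi \cite{CoLa,CoDV}, both for the logarithmic
inequality and at the critical exponent. The sphere $\St$ is obtained by
letting the complex coordinates of $S^n$ commute only up to phases. The
spectrum of the Laplacian, the $L^2$--norm and the Dirichlet integral are
unchanged, whereas the other $L^q$--norms are not. The orbits of the torus
which governs the deformation vary in size and degenerate, so the Laplacian
is not a Fourier multiplier for that torus.

Our main result (Theorem \ref{TSob}) is that, for $n\ge3$ and
$q=\frac{2n}{n-2}$,
\[
 \|f\|_q^2\le\|f\|_2^2+\frac4{n(n-2)}\,\|\nabla f\|_2^2
 \qquad\text{on }\St .
\]
In other words, the infimum of the Yamabe quotient does not depend on
$\theta$. In the dimensions $3$, $4$ and $6$, where $q$ is an integer, one
can reduce this to the commutative case by replacing Fourier coefficients
with their absolute values. That device gives nothing in the other
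dimensions, where to our knowledge the constant was unknown. The set of
minimizers does depend on $\theta$: a conformal factor of a M\"obius
transformation remains a minimizer precisely when the coordinates occurring
in it commute, and no other Weyl factor is a minimizer (Theorem \ref{TExt}).

A second group of results (Theorem \ref{TEnt} and Corollary \ref{CHyp})
concerns entropy. It contains the extension to $\St$ of the optimal
hypercontractivity of the heat semigroup, due for $\theta=0$ to Mueller and
Weissler \cite{MuWe}, and of the Poisson semigroup, due to Beckner
\cite{Bec92}. We do not treat the subcritical and higher order inequalities
of \cite{Bec93}.

Symmetrization is not available on $\St$, nor is a stereographic projection
when the torus has no fixed point. We use instead a family of entropy
inequalities whose extremals are exponentials of linear functions. They come
from a bound for the Hessian of the entropy in the spirit of Ball, Carlen and
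Lieb \cite{BCL} and of Ricard and Xu \cite{RiXu}. What matters for us is that
the bound is given by a \emph{Hermitian} form. This allows us to pass from
real partial derivatives to complex ones, which respect the deformation.

To reach the critical exponent we apply the whole family to the exponentials
$e^{-sv/2}$, where $f=v^{1-n/2}$, choosing the parameter in accordance with
the distribution of $v$. This step has classical antecedents. Testing a
logarithmic inequality on exponentials is Herbst's argument, our choice of
the parameter is a field of extremals as in Bliss \cite{Bli} and Talenti
\cite{Tal}, and translates of $v$ are used in a related way by Bakry and
Ledoux \cite{BaLe}.

The paper is organized as follows. Section \ref{SMain} fixes the notation,
states the results and derives them from two analytic statements, Theorems
\ref{TEnt} and \ref{TDelta}. The Hessian is estimated in Section
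\ref{SHess}, and the two statements are proved in Sections \ref{SHelm} and
\ref{SDelta}. Section \ref{SComp} shows that two natural ways of reducing to
the commutative case fail. Appendix \ref{App} contains the facts about
Dirichlet forms that we need.

\tableofcontents

\section{Background and statement of the results}\label{SMain}

\subsection{The spheres $\St$ and their Dirichlet integral}

\subsubsection{Isospectral deformations}
Let $\theta$ be a real antisymmetric $m\times m$ matrix. We denote by
$A_\theta$ the von Neumann algebra generated by unitaries $U_1,\dots,U_m$
with $U_jU_k=e^{2\pi i\theta_{jk}}U_kU_j$, in the representation given by the
trace $\tau(U^\eta)=\delta_{\eta,0}$, $\eta\in\Z^m$. The torus $T^m$ acts by
$\alpha_t(U^\eta)=t^\eta U^\eta$. Note that each weight space of this action
is spanned by a unitary.

Let $Y$ be a closed Riemannian manifold with an isometric action of $T^m$.
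Volumes of closed manifolds are always normalized to $1$. The algebra
$\cM=L^\infty(Y)\bar\otimes A_\theta$ carries the tracial state
$\psi=\int_Y\otimes\,\tau$, and we write $\|f\|_p=\psi(|f|^p)^{1/p}$ and
$\inn{f,g}=\psi(f^*g)$. Following \cite{CoDV}, we describe the deformation
$Y_\theta$ by
\[
 L^p(Y_\theta)=\{f\in L^p(\cM):\ f(t\cdot y)=\alpha_t(f(y)),\ t\in T^m\}.
\]
We let $\cE(f)=\|\nabla f\|_2^2\in[0,\infty]$ be the Dirichlet integral of
$f$, regarded as a function on $Y$ with values in the Hilbert space
$L^2(A_\theta)$. The space $H^1(Y_\theta)$ consists of those
$f\in L^2(Y_\theta)$ with $\cE(f)<\infty$. A \emph{Weyl factor} is a positive
invertible element of $L^\infty(Y_\theta)$ which belongs to $H^1(Y_\theta)$.
The \emph{distribution} of a self-adjoint element is its spectral measure
with respect to $\psi$.

The entropy of $\rho\ge0$ is
\begin{equation}\label{EqGibbs}
 \Ent(\rho)=\psi(\rho\log\rho)-\psi(\rho)\log\psi(\rho)
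 =\sup_w\psi(\rho\log w),
\end{equation}
where $w$ runs through the bounded positive invertible elements with
$\psi(w)=1$. The second equality is Gibbs' variational principle. It shows
that $f\mapsto\Ent(|f|^2)$, like $\cE$, is lower semicontinuous on $L^2$.

\subsubsection{Spherical harmonics}
Put $d=n+1$ and $m=\lfloor d/2\rfloor$, and write $\R^d$ as $\C^m$ or
$\C^m\times\R$, with coordinates $z_1,\dots,z_m$ and, if $d$ is odd, $x_0$.
Terms involving $x_0$ are to be omitted when $d$ is even. The sphere $\St$ is
the deformation of $S^n\subset\R^d$ for the coordinatewise action of $T^m$.
Its polynomial algebra $\cP_0$ is the $*$--algebra generated by $Z_j=z_jU_j$
and $x_0$.

Every $f\in L^2(\St)$ is an orthogonal sum $\sum_{k\ge0}f_k$ of
operator-valued spherical harmonics of degree $k$. Since the weight spaces of
$A_\theta$ are one-dimensional, $f_k\in\cP_0$. The Laplacian and the degree
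operator are given by $\Delta f_k=k(k+n-1)f_k$ and $\cN f_k=kf_k$, and
\begin{equation}\label{EqEnergy}
 \cE(f)=\sum_k k(k+n-1)\|f_k\|_2^2 .
\end{equation}

The self-adjoint elements of degree one are
\[
 h_a=a_0x_0+\sum_j\re(\bar a_jZ_j),\qquad a=(a_1,\dots,a_m,a_0)\in\R^d .
\]
Let $X_j=\re(\bar a_jZ_j)$. In the expansion of $\psi(h_a^4)$ only the words
$X_jX_kX_jX_k$ with $j\ne k$ depend on $\theta$, and their commutative value
is multiplied by $\cos2\pi\theta_{jk}$. Hence $\psi(h_a^2)=|a|^2/d$ and
\begin{equation}\label{EqFourth}
 \psi(h_a^4)=\frac{1}{d(d+2)}
 \Bigl(3|a|^4-2\sum_{1\le j<k\le m}
 (1-\cos2\pi\theta_{jk})|a_j|^2|a_k|^2\Bigr).
\end{equation}

We call $a$ \emph{commutative} if $a_ja_k=0$ whenever $\theta_{jk}\notin\Z$.
In that case the $U_j$ occurring in $h_a$ generate the algebra of bounded
functions on an ordinary torus, and $h_a$ is a family of rotates of the
function $\omega\mapsto a\cdot\omega$. Every function of $h_a$ then has the
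same distribution and Dirichlet integral as its commutative counterpart.
Conversely, by \eqref{EqFourth}, if $h_a$ has the distribution of a linear
function on $S^n$, then $a$ is commutative.

\subsubsection{Bessel functions}
With $(x)_i=x(x+1)\cdots(x+i-1)$, let
\[
 \beta_n(x)=\sum_{i\ge0}\frac{x^i}{4^i\,i!\,(\frac{n+1}2)_i},
 \qquad \beta=\beta_n .
\]
Then
\begin{equation}\label{EqBeta}
 \beta(r^2)=\int_{S^n}e^{r\omega_1}\,d\omega,\qquad
 4x\beta''+2d\beta'=\beta .
\end{equation}
More generally, if $Y_k$ is a homogeneous harmonic polynomial of degree $k$,
the Funk--Hecke formula gives
\begin{equation}\label{EqFH}
 \int_{S^n}e^{x\cdot\xi}\,Y_k(\xi)\,d\xi
 =\frac{\beta_{n+2k}(|x|^2)}{2^k(d/2)_k}\,Y_k(x).
\end{equation}
Thus the Dirichlet-to-Neumann operator of the equation
$\sum_j\partial_j^2u=\kappa^2u$ on the unit ball has the eigenvalues
\[
 \Lambda_k(\kappa)=k+2\kappa^2\,
 \frac{\beta_{n+2k}'(\kappa^2)}{\beta_{n+2k}(\kappa^2)} .
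\]
The differential equation in \eqref{EqBeta} shows that
$k\le\Lambda_k(\kappa)\le k+\kappa^2$.

\subsection{Logarithmic inequalities}

\begin{theorem}[Entropy inequalities]\label{TEnt}
Let $n\ge1$ and $\kappa\ge0$. For every $\theta$ and every $f\in H^1(\St)$,
\begin{equation}\label{EqEnt}
 \Ent(|f|^2)+\|f\|_2^2\,\log\beta(4\kappa^2)
 \le2\sum_{k\ge0}\Lambda_k(\kappa)\|f_k\|_2^2 .
\end{equation}
\end{theorem}

The proof is given in Section \ref{SHelm}. Equality holds for
$f=\exp(\kappa\re Z_1)$, as one sees by computing the normal derivative of
$e^{\kappa x_1}$. For $\theta=0$ and $\kappa=0$ the inequality is due to
Beckner \cite{Bec92}. Related commutative inequalities with boundary terms
are studied in \cite{MaVi}.

\begin{cor}[Hypercontractivity]\label{CHyp}
For $f\in H^1(\St)$,
\begin{equation}\label{EqLSI}
 \Ent(|f|^2)\le2\inn{f,\cN f}\le\frac2n\,\cE(f).
\end{equation}
For $1<p\le q<\infty$, each of the operators $e^{-t\cN}$ and $e^{-t\Delta/n}$
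is a contraction from $L^p(\St)$ to $L^q(\St)$ if and only if
$e^{2t}\ge\frac{q-1}{p-1}$.
\end{cor}

\begin{proof}
Take $\kappa=0$ in \eqref{EqEnt} and use $nk\le k(k+n-1)$. Sufficiency of the
condition on $t$ then follows from Gross' argument, which is reproduced in
\S\ref{SSGross}. For necessity let $h=\re Z_1$. Both operators send
$1+\eps h$ to $1+\eps e^{-t}h$, and
\begin{equation}\label{EqTaylor}
 \|1+\eps h\|_p^2=1+(p-1)\eps^2\|h\|_2^2+O(\eps^3).
\end{equation}
Comparing the coefficients of $\eps^2$ gives the claim.
\end{proof}

\subsection{The Sobolev inequality and its extremals}

Let now $n\ge3$ and $q=\frac{2n}{n-2}$. For a Weyl factor $v$ on $\St$ put
\begin{equation}\label{EqDelta}
 \delta(v)=\frac4{n!}\int_0^\infty\cE(e^{-sv/2})\,s^{n-2}ds
 +\psi(v^{1-n})-\psi(v^{-n})^{-2/n}\,\psi(v^{-n-1}).
\end{equation}
If $v\ge\gamma>0$, then by Lemma \ref{LMarkov}\,(a)
\begin{equation}\label{EqLip}
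 \cE(e^{-sv/2})\le\tfrac14s^2e^{-\gamma s}\,\cE(v),
\end{equation}
so the integral converges. The functional $\delta$ is homogeneous of degree
$1-n$. Theorem \ref{TDelta} below states that $\delta(v)\ge0$, and that
$\delta(v)=0$ forces $v$ to have the distribution of an affine function on
$S^n$.

\subsubsection{The best constant}

\begin{theorem}[Sharp Sobolev inequality]\label{TSob}
For every $n\ge3$, every $\theta$ and every $f\in H^1(\St)$,
\begin{equation}\label{EqSob}
 \|f\|_q^2\le\|f\|_2^2+\frac4{n(n-2)}\,\cE(f).
\end{equation}
Neither coefficient on the right can be decreased.
\end{theorem}

\begin{proof}
Suppose first that $f$ is a Weyl factor. By Lemma \ref{LMarkov}\,(a), so is
$v=f^{-2/(n-2)}$. We integrate $\delta(v+t)\ge0$ over $t>0$. We have
$\cE(e^{-s(v+t)/2})=e^{-st}\cE(e^{-sv/2})$, and the last two terms of
$\delta(v+t)$ are the derivative in $t$ of
\[
 \frac1{n-2}\Bigl(\psi\bigl((v+t)^{-n}\bigr)^{1-2/n}
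 -\psi\bigl((v+t)^{2-n}\bigr)\Bigr).
\]
This expression tends to $0$ as $t\to\infty$. Therefore
\begin{equation}\label{EqInt}
\begin{split}
 0&\le(n-2)\int_0^\infty\delta(v+t)\,dt\\
 &=\frac{4(n-2)}{n!}\int_0^\infty\cE(e^{-sv/2})\,s^{n-3}ds
 +\|f\|_2^2-\|f\|_q^2 .
\end{split}
\end{equation}
The curve $\lambda\mapsto e^{-s\lambda/2}$ in $L^2(\R_+,s^{n-3}ds)$ has speed
$\frac12\sqrt{(n-1)!}\;\lambda^{-n/2}$. Since a chord is no longer than its
arc,
\[
 \int_0^\infty\bigl(e^{-s\lambda/2}-e^{-s\mu/2}\bigr)^2s^{n-3}ds
 \le\frac{(n-1)!}{(n-2)^2}\bigl(\lambda^{1-n/2}-\mu^{1-n/2}\bigr)^2 .
\]
By Lemma \ref{LMarkov}\,(a), applied to $f=v^{1-n/2}$, the last integral in
\eqref{EqInt} is at most $\frac{(n-1)!}{(n-2)^2}\,\cE(f)$. This gives
\eqref{EqSob}.

Next let $f\in\cP_0$. The elements $|f|$ and $|f^*|$ have the same norms as
$f$. By Lemma \ref{LMarkov}\,(b) one of them, call it $g$, satisfies
$\cE(g)\le\cE(f)$. Apply \eqref{EqSob} to $g+\eps$ and let $\eps\to0$. The
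general case follows because $\cP_0$ is dense in $H^1(\St)$.

Finally, the choices $f=1$ and $f=1+\eps\re Z_1$ show that the coefficients
are optimal, by \eqref{EqEnergy} and \eqref{EqTaylor}.
\end{proof}

\subsubsection{The minimizers of the Yamabe quotient}

\begin{theorem}[Extremal Weyl factors]\label{TExt}
A Weyl factor $f$ gives equality in \eqref{EqSob} if and only if
$f=(b+h_a)^{1-n/2}$, where $a\in\R^d$ is commutative and $b>|a|$.
\end{theorem}

\begin{proof}
If $a$ is commutative, $f$ has the same norms and Dirichlet integral as the
classical extremal $(b+a\cdot\omega)^{1-n/2}$, so equality holds.

Conversely, assume equality, and write $v=f^{-2/(n-2)}=b+h$ with $b=\psi(v)$.
By \eqref{EqInt}, $\delta(v+t)=0$ for almost every $t>0$. By homogeneity,
$\delta(1+\eps h)=0$ along a sequence $\eps\to0$. For $p>0$,
\[
 \psi\bigl((1+\eps h)^{-p}\bigr)=1+\tfrac12p(p+1)\eps^2\|h\|_2^2+O(\eps^3).
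\]
Hence the last two terms of $\delta(1+\eps h)$ add up to
$-n\eps^2\|h\|_2^2+O(\eps^3)$. Moreover
$\eps^{-1}(e^{-s\eps h/2}-1)\to-sh/2$ in $L^2$. Lower semicontinuity of $\cE$
and Fatou's lemma now give
\[
 0\ge\frac{\cE(h)}{n!}\int_0^\infty e^{-s}s^n\,ds-n\|h\|_2^2
 =\cE(h)-n\|h\|_2^2 .
\]
By \eqref{EqEnergy}, $h=h_a$ for some $a$. By Theorem \ref{TDelta}, $h_a$ has
the distribution of a linear function. So $a$ is commutative, and $b>|a|$
because $v$ is positive and invertible.
\end{proof}

\section{The Hessian of the entropy}\label{SHess}

In this section $(\cM,\psi)$ may be any von Neumann algebra with a faithful
normal tracial state. We write $\sL_a$ and $\sR_a$ for left and right
multiplication by $a$ on $L^2(\cM)$. Since $\cM$ is finite, each $a\in\cM$ is
the product of a unitary and $|a|$.

\subsection{A two-sided Gibbs inequality}

The following proof uses a compression to an abelian subalgebra, as do
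\cite{BCL} and \cite[Lemma 5]{RiXu}.

\begin{lemma}\label{LGibbs}
Let $\rho\in\cM$ be positive and invertible, and let
$T=\frac12(\sL_\rho+\sR_\rho)$. Then for $y\in\cM$,
\[
 \inn{y,(\log T)y}\le\Ent(|y|^2)+\|y\|_2^2\,\log\psi(\rho).
\]
\end{lemma}

\begin{proof}
Write $y=u|y|$ with $u$ unitary. Let $B$ be the unital von Neumann algebra
generated by $|y|$, and $E_B$ the trace preserving conditional expectation
onto $B$. The map $W:L^2(B)\to L^2(\cM)$, $Wc=uc$, is an isometry. As $B$ is
abelian, $W^*TW$ is multiplication by
\[
 w=\tfrac12E_B(u^*\rho u+\rho),\qquad\text{and}\quad\psi(w)=\psi(\rho).
\]
The logarithm is operator concave, so Jensen's operator inequality
\cite{HaPe} gives $W^*(\log T)W\le\log(W^*TW)$. Evaluating at $|y|$ yields
$\inn{y,(\log T)y}\le\psi(|y|^2\log w)$. Now apply \eqref{EqGibbs} to
$w/\psi(w)$.
\end{proof}

\subsection{A Hermitian majorant}

For $\eps>0$ let
\[
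 F_\eps(t)=(t+\eps)\log(t+\eps),\qquad
 \phi_\eps(a)=\psi\bigl(F_\eps(a^*a)\bigr).
\]
By holomorphic functional calculus $\phi_\eps$ is a smooth function on the
real Banach space $\cM$. We write
$\phi_\eps''(a)[x]=\frac{d^2}{dt^2}\big|_{t=0}\phi_\eps(a+tx)$.

\begin{prop}\label{PHess}
Let $a,x_1,\dots,x_d\in\cM$, and let $y_i=\sum_jc_{ij}x_j$, where $(c_{ij})$
is a complex unitary matrix. Then
\[
 \sum_j\phi_\eps''(a)[x_j]\le2\sum_i\Bigl(\Ent(|y_i|^2)
 +\bigl(3+\log(\|a\|_2^2+\eps)\bigr)\|y_i\|_2^2\Bigr).
\]
\end{prop}

\begin{proof}
Neither side changes if $a$ and all $x_j$ are multiplied on the left by the
same unitary. So we may assume $a\ge0$. Abbreviate $F=F_\eps$, $\sL=\sL_a$,
$\sR=\sR_a$, and let $D=F'[\sL^2,\sR^2]$, where
$F'[s,t]=(F'(s)-F'(t))/(s-t)$ is the divided difference. The operators $D$
and $\sL\sR D$ are nonnegative symmetric functions of $(\sL,\sR)$. They are
therefore positive and commute with the involution $x\mapsto x^*$.

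We have $(a+tx)^*(a+tx)=a^2+t\xi+t^2x^*x$ with $\xi=ax+x^*a$. The usual
formula for the second derivative of a trace function gives
\begin{align*}
 \phi_\eps''(a)[x]&=2\psi\bigl(F'(a^2)x^*x\bigr)+\inn{\xi,D\xi}\\
 &=2\inn{x,F'(\sR^2)x}+2\inn{x,\sL^2Dx}+2\re\inn{x^*,\sL\sR Dx}.
\end{align*}
By the Cauchy--Schwarz inequality the last term is at most
$2\inn{x,\sL\sR Dx}$. Hence $\phi_\eps''(a)[x]\le2\inn{x,H(\sL,\sR)x}$, where
\[
 H(\lambda,\mu)=F'(\mu^2)+\lambda(\lambda+\mu)F'[\lambda^2,\mu^2]
 =\frac{\lambda F'(\lambda^2)-\mu F'(\mu^2)}{\lambda-\mu}.
\]
Thus $H(\lambda,\mu)$ is the mean value, over the interval between $\mu$ and
$\lambda$, of
\[
 \frac d{dt}\bigl(tF'(t^2)\bigr)=1+\log(t^2+\eps)+\frac{2t^2}{t^2+\eps}
 \le3+\log(t^2+\eps).
\]
The mean value of $t^2$ is at most $\frac12(\lambda^2+\mu^2)$. By concavity
of the logarithm,
\[
 \phi_\eps''(a)[x]\le2\inn{x,(3+\log T)x},\qquad
 T=\tfrac12(\sL_\rho+\sR_\rho),\quad\rho=a^2+\eps .
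\]
The right hand side is a Hermitian form in $x$, so its sum over the $x_j$
equals its sum over the $y_i$. Lemma \ref{LGibbs} completes the proof.
\end{proof}

\section{The Helmholtz extension and the proof of Theorem \ref{TEnt}}
\label{SHelm}

\subsection{Set-up}

Let again $\cM=L^\infty(S^n)\bar\otimes A_\theta$. For $\eta\in\Z^m$ let
$\cP_\eta$ be the space of $A_\theta$--valued polynomials $P$ on $S^n$ with
$P(t\cdot\omega)=t^\eta\alpha_t(P(\omega))$. We call $u:\R^d\to A_\theta$
\emph{admissible} if
\begin{equation}\label{EqAdm}
 u(x)=\int_{S^n}e^{x\cdot\xi}P(\xi)\,d\xi,\qquad
 P\in\bigcup_\eta\cP_\eta,\quad\|P\|_\infty\le1 .
\end{equation}
Admissible functions satisfy $\sum_j\partial_j^2u=u$. They and their first
derivatives are bounded on each ball, uniformly in $P$. They have two further
properties, which are all that we use about the deformation.

\begin{enumerate}
\item[(i)] \emph{$|u(0)|$ is a scalar.} Indeed
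$u(t\cdot x)=t^\eta\alpha_t(u(x))$, so $u(0)\in\C\,U^{-\eta}$.
\item[(ii)] Let $\zeta_1,\dots,\zeta_d$ be the linear forms $z_j/\sqrt2$,
$\bar z_j/\sqrt2$ and $x_0$. They arise from the real coordinates by a
unitary matrix. Put $D_i=\zeta_i(\partial)$. Then \emph{$D_iu$ is
admissible}, because it corresponds to $\zeta_iP$, and $\zeta_i$ is a weight
vector with $|\zeta_i|\le1$ on $S^n$.
\end{enumerate}

For $r\ge0$ define $u_r\in\cM$ by $u_r(\omega)=u(r\omega)$, and put
\[
 \Phi_u(r)=\Ent(|u_r|^2),\qquad M_u(r)=\|u_r\|_2^2,\qquad
 S_u=\sum_iM_{D_iu}.
\]
Let $\cD=\partial_r^2+\frac nr\partial_r$. If $g$ is smooth on $\R^d$, then
$\cD$ applied to the spherical mean of $g$ is the spherical mean of
$\sum_j\partial_j^2g$. In particular
\begin{equation}\label{EqM}
 \cD M_u=2M_u+2S_u .
\end{equation}
A smooth even function $\chi$ satisfies $\chi=\chi(0)+\cG\cD\chi$, where
\[
 (\cG\chi)(r)=\int_0^rt^{-n}\int_0^t\chi(s)\,s^n\,ds\,dt .
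\]
The operator $\cG$ preserves positivity, and $\cG^j1\le r^{2j}/(2j)!$.
Finally let $b(r)=\log\beta(4r^2)$. By \eqref{EqBeta},
\begin{equation}\label{Eqb}
 \cD b+(b')^2=4 .
\end{equation}

\subsection{An integral inequality for the entropy}

Fix an admissible $u$ and write $M=M_u$, $S=S_u$. The function
$\Phi^\eps(r)=\phi_\eps(u_r)-F_\eps(M(r))$ is smooth and even, and
$\Phi^\eps(0)=0$ by (i). Its first term is the spherical mean of
$\tau(F_\eps(u^*u))$. By the chain rule and $\sum_j\partial_j^2u=u$,
\[
 \cD\,\phi_\eps(u_r)=2M+2\psi\bigl(|u_r|^2\log(|u_r|^2+\eps)\bigr)
 +\sum_j\phi_\eps''(u_r)[(\partial_ju)_r].
\]
By Proposition \ref{PHess} the last sum is at most
$2\sum_i\Phi_{D_iu}+2S(3+\log(M+\eps))$. On the other hand, by \eqref{EqM},
\[
 \cD F_\eps(M)=\bigl(1+\log(M+\eps)\bigr)(2M+2S)+\frac{(M')^2}{M+\eps},
\]
and $(M')^2/(M+\eps)\ge2b'M'-(b')^2(M+\eps)$. Subtracting, we obtain
\begin{align*}
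 \cD\Phi^\eps\le{}&2\psi\bigl(|u_r|^2\log(|u_r|^2+\eps)\bigr)-2M\log(M+\eps)\\
 &+2\sum_i\Phi_{D_iu}+4S-2b'M'+(b')^2(M+\eps).
\end{align*}
Apply $\cG$ and let $\eps\to0$. All terms converge locally uniformly, whence
\begin{equation}\label{EqPhi}
 \Phi_u\le\cG\Bigl(2\Phi_u+2\sum_i\Phi_{D_iu}+4S-2b'M'+(b')^2M\Bigr).
\end{equation}

\subsection{Proof of Theorem \ref{TEnt}}

We compare $\Phi_u$ with $Q_u=rM_u'-bM_u$, which is smooth, even and zero at
the origin. From $\cD(rM')=r(\cD M)'+2\cD M$, \eqref{EqM} and \eqref{Eqb} we
get
\begin{align*}
 \cD(rM')&=2rM'+2rS'+4M+4S,\\
 \cD(bM)&=2bM+2bS+2b'M'+\bigl(4-(b')^2\bigr)M .
\end{align*}
Hence
\[
 Q_u=\cG\Bigl(2Q_u+2\sum_iQ_{D_iu}+4S-2b'M'+(b')^2M\Bigr).
\]
By \eqref{EqPhi}, the difference $\Psi_u=\Phi_u-Q_u$ satisfies
\begin{equation}\label{EqPsi}
 \Psi_u\le2\,\cG\Bigl(\Psi_u+\sum_{i=1}^d\Psi_{D_iu}\Bigr).
\end{equation}
On any interval $[0,r_0]$ there is a constant $C$ with $\Psi_u\le C$ for all
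admissible $u$. By (ii) we may iterate \eqref{EqPsi}, and we find
\[
 \Psi_u(r)\le C\,(2d+2)^j\,\frac{r^{2j}}{(2j)!}\qquad\text{for every }j .
\]
Therefore $\Psi_u\le0$, that is,
\begin{equation}\label{EqDone}
 \Ent(|u_r|^2)+M_u(r)\log\beta(4r^2)\le rM_u'(r).
\end{equation}
By homogeneity this holds without the restriction $\|P\|_\infty\le1$.

Let $f\in\cP_0$ and $\kappa>0$. By \eqref{EqFH} there is a $P\in\cP_0$ for
which
\[
 u_r=\sum_k\frac{r^k\beta_{n+2k}(r^2)}{\kappa^k\beta_{n+2k}(\kappa^2)}\,f_k .
\]
Then $u_\kappa=f$ and
$\kappa M_u'(\kappa)=2\sum_k\Lambda_k(\kappa)\|f_k\|_2^2$, so \eqref{EqDone}
at $r=\kappa$ is \eqref{EqEnt}. The case $\kappa=0$ follows by continuity.
For $f\in H^1(\St)$, apply the result to the partial sums of $\sum f_k$ and
use the lower semicontinuity of the entropy. \qed

\subsection{The variational form of the inequality}

We shall also need negative values of $\kappa^2$. Let $\hat\beta(x)=\beta(x)$
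for $x\ge0$ and $\hat\beta(x)=1+\frac x{2d}$ for $x<0$. Since $\beta$ has
positive Taylor coefficients and $\beta'(0)=\frac1{2d}$, the function
$\hat\beta$ is convex on $\R$ and strictly convex on $[0,\infty)$.

\begin{prop}\label{PVar}
Let $n\ge2$. Let $u:(0,1]\to L^2(\St)$ be bounded and of class $C^1$, with
$f=u(1)\in H^1(\St)$. If $x\in\R$ and $\hat\beta(x)>0$, then
\[
 \Ent(|f|^2)+\|f\|_2^2\,\log\hat\beta(x)\le
 \int_0^1\Bigl(2\|u'\|_2^2+\frac2{r^2}\,\cE(u)+\frac x2\|u\|_2^2\Bigr)r^n\,dr .
\]
\end{prop}

\begin{proof}
Let $w(r)$ be the component of degree $k$ of $u(r)$, and put
$V_k=k(k+n-1)r^{-2}+x/4$. Suppose that $p_k\in C^1(0,1]$ is real, $rp_k$ is
bounded, and
\begin{equation}\label{EqRic}
 p_k'+\frac nrp_k+p_k^2\le V_k .
\end{equation}
Since $2p_k\re\inn{w,w'}\le p_k^2\|w\|_2^2+\|w'\|_2^2$, we have
\[
 \bigl(r^np_k\|w\|_2^2\bigr)'\le r^n\bigl(\|w'\|_2^2+V_k\|w\|_2^2\bigr).
\]
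Integrate and sum over $k$. The boundary terms at $0$ vanish because $n\ge2$.
So the integral in the statement is at least $2\sum_kp_k(1)\|f_k\|_2^2$.

If $x=4\kappa^2\ge0$, let $p_k$ be the logarithmic derivative of
$r^k\beta_{n+2k}(\kappa^2r^2)$. Then \eqref{EqRic} is an equality and
$p_k(1)=\Lambda_k(\kappa)$. The claim follows from \eqref{EqEnt}.

If $x<0$, write $\hat\beta(x)=(1+a)^2$ with $-1<a<0$, and let $p_k=k/r+ar$.
Then \eqref{EqRic} holds, because
\[
 a(d+2k)+a^2r^2\le ad+\tfrac d2a^2=\tfrac x4 .
\]
Since $2p_k(1)=2k+2a\ge2k+\log\hat\beta(x)$, the claim follows from
\eqref{EqEnt} with $\kappa=0$.
\end{proof}

\section{From entropy to the critical exponent}\label{SDelta}

\subsection{Statement of the result}

\begin{theorem}\label{TDelta}
Let $n\ge3$ and let $v$ be a Weyl factor on $\St$. Then $\delta(v)\ge0$. If
$\delta(v)=0$, then $v$ has the distribution of an affine function on $S^n$.
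\end{theorem}

Scalars satisfy $\delta(v)=0$, and $\delta$ is homogeneous. So we assume for
the rest of this section that $v$ is not a scalar and that $\psi(v^{-n})=1$.
Put
\[
 g_s=e^{-sv/2},\qquad L(s)=\|g_s\|_2^2=\psi(e^{-sv}).
\]
Then
\begin{equation}\label{EqEntL}
 \Ent(g_s^2)=sL'-L\log L,
\end{equation}
and \eqref{EqDelta} becomes
\begin{equation}\label{EqDeltaL}
 n!\,\delta(v)=\int_0^\infty
 \Bigl(\frac4{s^2}\,\cE(g_s)+L''-L\Bigr)s^n\,ds .
\end{equation}

\subsection{The choice of the parameter}

The classical extremals with this normalization are $c-\sqrt K\,\omega_1$,
where $K\ge0$ and $c=\sqrt{1+K}$. Their Laplace transforms are
\[
 L_K(s)=\int_{S^n}e^{-s(c-\sqrt K\omega_1)}d\omega=e^{-cs}\beta(Ks^2).
\]
Let $\Gamma(s,K)=\int_0^sL_K(\sigma)\,\sigma^{n-1}d\sigma$. We claim that
\begin{equation}\label{EqFlux}
 \partial_K\Gamma(s,K)=-\frac1c\,s^{n+1}e^{-cs}\beta'(Ks^2).
\end{equation}
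Indeed, both sides vanish at $s=0$. By the differential equation in
\eqref{EqBeta}, both have the $s$--derivative
$s^ne^{-cs}\bigl(s\beta'(Ks^2)-\frac1{2c}\beta(Ks^2)\bigr)$.

\begin{lemma}\label{LK}
There is a unique smooth function $K:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{EqK}
 \Gamma(s,K(s))=\int_0^sL(\sigma)\,\sigma^{n-1}d\sigma .
\end{equation}
It is bounded near $0$. With $c(s)=\sqrt{1+K(s)}$ and
$x(s)=s^2\bigl(K-K'/c\bigr)$,
\begin{equation}\label{EqTangent}
 \hat\beta(x(s))\ge e^{c(s)s}L(s),
\end{equation}
and the inequality is strict wherever $K'(s)\ne0$.
\end{lemma}

\begin{proof}
Fix $s>0$. By \eqref{EqFlux}, $\partial_K\Gamma<0$. By dominated convergence,
$\Gamma(s,K)\to0$ as $K\to\infty$. The right hand side of \eqref{EqK} is
positive and equals $\psi\bigl(v^{-n}\Gamma(sv,0)\bigr)$. The function
$z\mapsto\Gamma(sz^{1/n},0)$ has derivative $\frac1ns^n\exp(-sz^{1/n})$, so it
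is strictly concave. In the state $\psi(v^{-n}\,\cdot\,)$ the element $v^n$
has mean $1$ and is not constant. Jensen's inequality thus gives
\[
 \psi\bigl(v^{-n}\Gamma(sv,0)\bigr)<\Gamma(s,0).
\]
Hence \eqref{EqK} has a unique solution $K(s)>0$, which is smooth by the
implicit function theorem.

Choose $K_1$ with $\sqrt{1+K_1}>\psi(v)$. Then $L_{K_1}(0)=L(0)$ and
$L_{K_1}'(0)<L'(0)$. So $L_{K_1}<L$, and therefore $K<K_1$, on some interval
$(0,s_0)$.

Differentiating \eqref{EqK} and using \eqref{EqFlux}, we find
\[
 e^{cs}L=\beta(Ks^2)-\frac{s^2K'}c\,\beta'(Ks^2)
 =\beta(Ks^2)+(x-Ks^2)\,\beta'(Ks^2).
\]
This is the value at $x$ of the tangent to $\hat\beta$ at the point $Ks^2>0$.
The remaining assertions follow from convexity.
\end{proof}

\subsection{Proof of Theorem \ref{TDelta}}

Let $w(s)=\exp\int_0^sc(\sigma)\,d\sigma$ and $G(s)=w(s)^{1/2}g_s$. Then
$G'=\frac12(c-v)G$, so that
\[
 \|G\|_2^2=wL,\qquad 4\|G'\|_2^2=w\,(L''+2cL'+c^2L).
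\]
Define the nonnegative functions
\[
 I(s)=4\int_0^s\Bigl(\|G'\|_2^2+\frac{\cE(G)}{\sigma^2}\Bigr)\sigma^nd\sigma,
 \qquad J(s)=\int_0^s\|G\|_2^2\,\sigma^nd\sigma .
\]
They are finite by \eqref{EqLip} and Lemma \ref{LK}.

Fix $s>0$ and apply Proposition \ref{PVar} with $u(r)=G(rs)$ and $x=x(s)$.
This is allowed because $\hat\beta(x(s))>0$ by \eqref{EqTangent}. By
\eqref{EqEntL} and \eqref{EqTangent}, the left hand side is at least
\[
 w\,(sL'-L\log L)+wL\,(cs+\log L)=sw\,(L'+cL).
\]
After the substitution $\sigma=rs$, the right hand side is
$\frac12s^{1-n}\bigl(I+(K-K'/c)J\bigr)$. Thus
\begin{equation}\label{EqKey}
 2s^nw\,(L'+cL)\le I+\Bigl(K-\frac{K'}c\Bigr)J,
\end{equation}
with strict inequality wherever $K'\ne0$.

Now consider $H=(I+KJ)/w$. It is nonnegative and locally absolutely
continuous on $(0,\infty)$, and $H(0+)=0$ since $K$ is bounded near $0$. By
\eqref{EqKey} and $c^2-K=1$, we have almost everywhere
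\begin{align*}
 H'&=\frac{I'+KJ'}w-\frac cw\Bigl(I+\Bigl(K-\frac{K'}c\Bigr)J\Bigr)\\
 &\le s^n\Bigl(L''+2cL'+c^2L+\frac4{s^2}\,\cE(g_s)+KL\Bigr)-2cs^n(L'+cL)\\
 &=s^n\Bigl(\frac4{s^2}\,\cE(g_s)+L''-L\Bigr).
\end{align*}
The last expression is the integrand of \eqref{EqDeltaL}. Its integral over
$(0,s)$ is at least $H(s)\ge0$. Letting $s\to\infty$ gives $\delta(v)\ge0$.

If $K'$ does not vanish identically, the inequality for $H'$ is strict on an
interval, and then $\delta(v)>0$. So $\delta(v)=0$ implies that $K$ is
constant. In that case $L=L_K$ by \eqref{EqK}, and $v$ has the distribution
of $c-\sqrt K\,\omega_1$. \qed

\section{Comparison with the commutative case}\label{SComp}

\subsection{Symmetrization}

The proofs of Aubin and Talenti replace a function by its symmetric
rearrangement, which has the same distribution and no larger Dirichlet
integral. On $\St$ such a replacement need not exist. Suppose that
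$\theta_{12}\notin\Z$, and let $h=\re Z_1+\re Z_2$, so that
$\cE(h)=n\|h\|_2^2$. Let $g$ be any function on $S^n$ with the distribution
of $h$. Then $g$ has mean zero, and by \eqref{EqFourth} it is not linear.
Hence
\[
 \cE(g)>n\|g\|_2^2=\cE(h).
\]

\subsection{Other manifolds}

Let $c(Y_\theta)$ be the least constant $c$ such that
$\Ent(|f|^2)\le c\,\cE(f)$ on $H^1(Y_\theta)$. By \eqref{EqLSI}, and by
testing on $1+\eps\re Z_1$, we have $c(\St)=2/n$ for all $\theta$. This
independence of $\theta$ is not a general feature of isospectral
deformations.

\begin{prop}
For each integer $\ell\ge2$ there is a closed Riemannian manifold $Y$ with an
isometric action of $T^2$ such that $c(Y)\le2$, while
$c(Y_\theta)\ge\frac25\log\ell$ for $\theta_{12}=1/\ell$.
\end{prop}

\begin{proof}
Let $W_1,W_2\in M_\ell(\C)$ be unitaries with $W_j^\ell=1$ and
$W_1W_2=e^{2\pi i/\ell}W_2W_1$. For $k\in\Z^2$ let $\gamma_k$ be the
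automorphism of $M_\ell(\C)$ with $\gamma_k(W_j)=e^{2\pi ik_j/\ell}W_j$. Let
$X$ be the manifold of rank one projections in $M_\ell(\C)$, with the metric
it inherits as a quotient of the sphere of radius $\sqrt{2\ell-1}$ in
$\C^\ell$. Each $\gamma_k$ is an isometry of $X$. Put
\[
 Y=(X\times\R^2)\big/\bigl((p,s+2\pi k)\sim(\gamma_kp,s)\bigr),
\]
and let $\varphi\in T^2=\R^2/2\pi\Z^2$ act by
$\varphi\cdot[p,s]=[p,s+\ell\varphi]$.

By \eqref{EqLSI} for $\theta=0$ we have $c(X)\le2$ and, by tensorization,
$c(T^2)\le2$. For a smooth function $g$ on $Y$, the function
$\rho(s)=\|g[\,\cdot\,,s]\|_{L^2(X)}$ is periodic, and
\[
 \Ent(|g|^2)=\int_{T^2}\Ent\bigl(|g[\,\cdot\,,s]|^2\bigr)\,ds+\Ent(\rho^2),
 \qquad|\nabla\rho|^2\le\int_X|\nabla_sg|^2 .
\]
Hence $c(Y)\le2$.

Realize $A_\theta$ by $U_j(\varphi)=e^{i\varphi_j}W_j$. It then consists of
all $a\in L^\infty(T^2,M_\ell(\C))$ with
$a(\varphi+2\pi k/\ell)=\gamma_k(a(\varphi))$, and $\alpha$ acts by
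translation. Define a Lipschitz function $h:Y\to M_\ell(\C)$ by
\[
 h[p,s]=\chi(s)\,p,\qquad\chi(s)=\sin\frac{s_1}2\,\sin\frac{s_2}2,
 \qquad s\in[0,2\pi]^2 .
\]
It satisfies $h\bigl((2\pi k/\ell)\cdot y\bigr)=\gamma_k(h(y))$. So
$f(y)(\varphi)=h(\varphi\cdot y)$ defines an element of $H^1(Y_\theta)$. Its
norm, entropy and Dirichlet integral are those of $h$ for the normalized
trace. Thus $\|f\|_2^2=\|\chi\|_2^2/\ell$ and
\[
 \Ent(f^2)=\ell^{-1}\Ent(\chi^2)+\|f\|_2^2\log\ell\ge\|f\|_2^2\log\ell .
\]
The entries of $p-1/\ell$ are spherical harmonics of degree two, hence
eigenfunctions on $X$ with eigenvalue $4\ell/(2\ell-1)$. Also
$\cE(\chi)=\frac12\|\chi\|_2^2$. Consequently
\[
 \cE(f)=\Bigl(\frac12+\frac{4(\ell-1)}{2\ell-1}\Bigr)\|f\|_2^2
 \le\frac52\|f\|_2^2 .\qedhere
\]
\end{proof}

\appendix

\section{The Markov property and Gross' argument}\label{App}

The material in this appendix is standard; see \cite{AHK,DaLi} for
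\S\ref{SSMarkov} and \cite{Gro} for \S\ref{SSGross}. We include the short
proofs in the form needed above.

\subsection{Lipschitz functions}\label{SSMarkov}

Let $(A,\tau)$ be a von Neumann algebra with a faithful normal tracial state,
and let $\cM=L^\infty(S^n)\bar\otimes A$. Let $Q$ be $\Delta/n$ or $\cN$. Then
$e^{-tQ}$ has a positive symmetric kernel $p_t(\omega,\omega')$ of mass one,
namely the heat kernel of $S^n$ or the Poisson kernel of the ball.

Let $f=f^*\in\cM$. On the Hilbert space
$L^2(S^n\times S^n,\frac12p_t;L^2(A))$, left multiplication by $f(\omega)$
commutes with right multiplication by $f(\omega')$. Let $\nu_t$ be their joint
spectral measure at the vector $1$. For real continuous functions
$\varphi,\chi$,
\begin{equation}\label{EqNu}
 \inn{\varphi(f),(1-e^{-tQ})\chi(f)}
 =\int\bigl(\varphi(\lambda)-\varphi(\mu)\bigr)
 \bigl(\chi(\lambda)-\chi(\mu)\bigr)\,d\nu_t(\lambda,\mu).
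\end{equation}

\begin{lemma}\label{LMarkov}
\textup{(a)} Let $f=f^*\in\cM$. Let $(\varphi_s)$ be a measurable family of
real continuous functions and $\pi$ a measure with
$\int|\varphi_s(\lambda)-\varphi_s(\mu)|^2d\pi(s)\le C|\lambda-\mu|^2$ on the
spectrum of $f$. Then $\int\cE(\varphi_s(f))\,d\pi(s)\le C\,\cE(f)$.

\textup{(b)} For every $f\in\cM$, $\cE(|f|)+\cE(|f^*|)\le2\,\cE(f)$.
\end{lemma}

\begin{proof}
We have $\cE(g)=\lim_{t\to0}t^{-1}\inn{g,(1-e^{-t\Delta})g}$ for all
$g\in L^2$. So (a) follows from \eqref{EqNu} and Fatou's lemma. For (b),
apply (a) with $M_2(A)$ in place of $A$ to the single function $|\lambda|$
and the element
$\left(\begin{smallmatrix}0&f\\f^*&0\end{smallmatrix}\right)$.
\end{proof}

\subsection{From \eqref{EqLSI} to hypercontractivity}\label{SSGross}

Let $f\in L^\infty(\St)$ be positive and invertible. For $t>0$, the element
$f_t=e^{-tQ}f$ is a Weyl factor in the domain of $Q$, and it depends smoothly
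on $t$ in norm. Put $r=r(t)=1+(p-1)e^{2t}$. Differentiation gives
\[
 \psi(f_t^r)\,\frac d{dt}\log\|f_t\|_r
 =\frac{2(r-1)}{r^2}\Ent(f_t^r)-\inn{f_t^{r-1},Qf_t}.
\]
For $\lambda,\mu>0$ the Cauchy--Schwarz inequality yields
\[
 (\lambda^{r/2}-\mu^{r/2})^2\le\frac{r^2}{4(r-1)}
 (\lambda^{r-1}-\mu^{r-1})(\lambda-\mu).
\]
Together with \eqref{EqLSI} and \eqref{EqNu} this gives
\[
 \Ent(f_t^r)\le2\|Q^{1/2}f_t^{r/2}\|_2^2
 \le\frac{r^2}{2(r-1)}\inn{f_t^{r-1},Qf_t}.
\]
Hence $\|f_t\|_{r(t)}\le\|f\|_p$, and by approximation the same holds for all
positive $f\in L^p(\St)$. The norm of a $2$--positive map from $L^p$ to $L^r$
is its supremum over the positive part of the unit ball
\cite[Remark 9]{RiXu}, and $e^{-tQ}$ is completely positive. So $e^{-tQ}$ is a
contraction from $L^p(\St)$ to $L^q(\St)$ whenever $q\le r(t)$.

\end{document}
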